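\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\eps}{\varepsilon}

\title{Rainbow subgraphs and optimal small bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A set $B$ in a group is a basis for $A$ if $A\subset BB$. We show that in every
group of order $n$, every set of at most $\sqrt n$ elements has a basis of size
$(4+o(1))\sqrt n\log\log n/\log n$, and that the constant $4$ is best possible.
This settles a problem left open by Alon, Bukh and Sudakov. More generally, we solve
the Erd\H{o}s--Newman problem asymptotically for $m$-element sets whenever
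$m\to\infty$ and $m=o(\sqrt n\log n)$, both in finite groups and in the integers.
\end{abstract}

\section{Introduction}
A subset $B$ of a group is a \emph{basis} for a set $A$ if
$A\subset BB=\{bb' : b,b'\in B\}$. Any $m$-element set becomes a basis for itself
once the identity is added to it, and the interval $\{1,\dotsc,n\}$ has an additive basis of
size $O(\sqrt n)$. Erd\H{o}s and Newman \cite{EN} asked how far these two
bounds can be improved for an arbitrary $m$-element subset of $\{1,\dotsc,n\}$.
Write $b(n,m)$ for the least $b$ such that every such subset has a basis of at most
$b$ non-negative integers. For a finite group $G$, define $b(G,m)$ in the same way, with
both the set and its basis taken in $G$.

Counting the possible bases gives a lower bound. In this way Erd\H{o}s and Newman
found that for $m=n^{\alpha}$ with $\alpha<1/2$ most sets need about
$\frac{1-2\alpha}{1-\alpha}m$ elements or more, and that for $m=\sqrt n$
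some sets need $\Omega(\sqrt n\log\log n/\log n)$ elements.
They asked whether $b(n,\sqrt n)=o(\sqrt n)$. Alon, Bukh and Sudakov \cite{ABS}
showed that this is so, by proving the following.
\begin{theorem}[\cite{ABS}]\label{absthm}
Let $G$ be a group of sufficiently large order $n$. Suppose that some $X\subset G$
satisfies $\abs{XX}\leq 3\abs{X}$ and $\sqrt n\log^2n\leq\abs{X}\leq\sqrt n\log^{10}n$.
Then $b(G,\sqrt n)\leq 50\sqrt n\log\log n/\log n$.
\end{theorem}
They call the conclusion the \emph{EN-condition}. They verified it for solvable and
symmetric groups, among others, and suggested that it holds in all finite groups.
Passing from cyclic groups to $\Z$ costs them a further factor of $2$.
We know of no later improvement of these bounds; see \cite{BHK} for a recent account.
This leaves the following open.
\begin{question}
Does every large finite group satisfy the EN-condition? How close to the truth is the
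counting bound, at $m=\sqrt n$ and for other values of $m$?
\end{question}

It turns out that the counting bound is asymptotically exact, and that the structure of the
group plays no role. Put
\[
L(n,m)=\log\frac{n\log^2n}{m^2},\qquad \rho(n,m)=\frac{\log(n/m)}{L(n,m)}.
\]
\begin{theorem}\label{mainthm}
Suppose that $m\to\infty$ and $m=o(\sqrt n\log n)$. Then for every group $G$ of order $n$,
\[
b(G,m)=(1+o(1))\frac{m}{\rho(n,m)}=(1+o(1))\,m\,\frac{\log(n\log^2n/m^2)}{\log(n/m)},
\]
where the $o(1)$ term does not depend on $G$. The same formula holds for $b(n,m)$.
In both settings almost all $m$-element sets require a basis of this size.
\end{theorem}
Three consequences follow. The first removes the hypothesis from
Theorem~\ref{absthm} and finds the right constant. The first two are new for the integers as well.
\begin{corollary}\label{maincor}
Let $G$ be any group of order $n$. The following hold for $b(G,m)$, and also for $b(n,m)$.
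\begin{enumerate}
\item $b(G,\sqrt n)=(4+o(1))\sqrt n\log\log n/\log n$. In particular, all sufficiently
large finite groups satisfy the EN-condition.
\item For fixed $0<\alpha<1/2$, $b(G,n^\alpha)=\bigl(\frac{1-2\alpha}{1-\alpha}+o(1)\bigr)n^\alpha$.
\item For all $1\leq m\leq n$,
\[
b(G,m)=\Theta\Bigl(\min\Bigl\{\sqrt n,\ \frac{m}{\log n}\log\Bigl(2+\frac{\sqrt n\log n}{m}\Bigr)\Bigr\}\Bigr).
\]
\end{enumerate}
\end{corollary}
By the third part, Theorem~\ref{mainthm} covers the whole range in which $m$ is large and
the answer is $o(\sqrt n)$.

The basis in \cite{ABS} consists of a small set $U$ and a list of elements $g$ such
that each translate $gU$ covers many elements of $A$. There $U$ is a universal set, one that
contains a translate of every small subset of $X$, and this is why $X$ is needed.
Near $m=\sqrt n$ our bases are built from sets of the same shape, but we let $U$ depend on $A$.
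What remains is a problem about edge-colored graphs.
\begin{definition}
A simple graph $\Gamma$ is \emph{$d$-factorized} if its edges are colored with $d$ colors
so that each color class is a perfect matching. Its \emph{rainbow density} $\kappa(\Gamma)$ is the maximum,
over non-empty vertex sets $B$, of the number of colors appearing on edges inside $B$
divided by $\abs{B}$.
\end{definition}
Equivalently, $\kappa(\Gamma)$ is half the largest average degree of a subgraph whose
edges have distinct colors.
\begin{theorem}\label{rainbowthm}
Suppose that $d\to\infty$ and $d=o(\sqrt N\log N)$. Then every $d$-factorized graph $\Gamma$
with at most $N$ vertices satisfies $\kappa(\Gamma)\geq(1-o(1))\rho(N,d)$.
\end{theorem}
The closest earlier result is due to Janzer, Sudakov and Tomon \cite{JST}. For fixed $s>2$ and
large $d\leq N^{1-2/s}$, they find in every $N$-vertex graph of average degree $d$ a subgraph of average
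degree at least $s$ on at most $Nd^{-s/(s-2)}(\log d)^{O(1)}$ vertices. For $s=2\rho(N,d)$ this
is roughly $d$ vertices, about the most that a dense rainbow subgraph can have. Thus
Theorem~\ref{rainbowthm} is a rainbow version of their result at this scale, in which $s$
may also grow. As in \cite{JST}, for bounded $\rho$ we assemble the subgraph from balanced caterpillars
of the kind introduced by Bukh and Conlon \cite{BC}. To control repeated colors we
use an idea of Janzer \cite{J} for counting closed walks.

Section~\ref{starsec} proves Theorem~\ref{rainbowthm} when $\rho\to\infty$, which is all that
the first part of Corollary~\ref{maincor} requires. Section~\ref{treesec} treats bounded $\rho$.
The results on bases are deduced in Section~\ref{basesec}, and the final section lists some remaining problems.

Logarithms are natural, and we write $\sqrt n$ and $n^\alpha$ for their integer parts when they denote sizes of sets.
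In a $d$-factorized graph, $x^a$ is the neighbor of
$x$ along the edge of color $a$. The condition $m=o(\sqrt n\log n)$ says exactly that
$L(n,m)\to\infty$. Under it, $1-o(1)\leq\rho(n,m)=o(\log n)$, and multiplying $n$ by a bounded factor changes
$\rho(n,m)$ only by a factor $1+o(1)$.

\section{Stars}\label{starsec}
Our dense subgraphs are unions of many small pieces. The pieces have most of their
vertices in a common random set, which is so small that its cost is negligible.

An \emph{$(r,v,f)$-piece} $\phi$ consists of a set $R(\phi)$ of $r\geq1$ vertices, called its
\emph{roots}, at most $v$ other vertices, and a set $C(\phi)$ of $f\geq 1$ colors, each of which
appears on an edge between vertices of the piece. Families of pieces may contain repetitions.
\begin{lemma}\label{gluelem}
Let $\mathcal F$ be a non-empty finite family of $(r,v,f)$-pieces in a $d$-factorized graph
$\Gamma$ with $N$ vertices. Let $0<p\leq1$ and $\mu=p^r\abs{\mathcal F}$. Suppose that for
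every $\phi\in\mathcal F$ and every color $a$,
\begin{equation}\label{deltaeq}
\sum_{\psi\in\mathcal F:\ a\in C(\psi)}p^{\abs{R(\psi)\setminus R(\phi)}}\leq\Delta.
\end{equation}
Then for every $0<\eps<1$,
\[
\kappa(\Gamma)\geq\frac{(1-\eps)f}{v+pN\Delta/(\eps\mu)}.
\]
\end{lemma}
\begin{proof}
Put each vertex into $U$ independently with probability $p$. Let $Z$ be the number of pieces with
all their roots in $U$, and let $Z_a$ be the number of those that have $a$ among their colors.
Set $Y=\sum_aZ_a^2$ and $W=Z^2/Y$, with $W=0$ if $Z=0$. We have $\E Z=\mu$, and \eqref{deltaeq} gives
$\E Y\leq\mu f\Delta$. By the Cauchy--Schwarz inequality $(\E Z)^2\leq\E W\cdot\E Y$, so
$\E W\geq\mu/(f\Delta)$. Since $\E\abs{U}=pN$, and $W=0$ when $U$ is empty, we can fix a
non-empty $U$ with
\[
W\geq\frac{\mu}{f\Delta}\cdot\frac{\abs{U}}{pN}.
\]

Let $M=\lceil\eps fW\rceil$, and choose $M$ of the $Z$ pieces rooted in $U$, uniformly and
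independently. Two of them share on average $Y/Z^2=1/W$ colors. Hence for some choice the
number of colors they have in total is at least
\[
Mf-\binom M2\frac1W\geq(1-\eps)Mf.
\]
The number of vertices they occupy is at most $Mv+\abs{U}\leq M\bigl(v+pN\Delta/(\eps\mu)\bigr)$.
\end{proof}

When $\rho$ is large it is enough to use stars as pieces.
\begin{lemma}\label{starlem}
Let $\Gamma$ be a $d$-factorized graph with $N$ vertices. If $L=L(N,d)$ and $\rho=\rho(N,d)$
both tend to infinity, then $\kappa(\Gamma)\geq(1-o(1))\rho$.
\end{lemma}
\begin{proof}
The assumptions give $L=o(\log N)$, so $d=N^{1/2+o(1)}$ and $\log N=(2+o(1))\rho L$.
Fix $0<\eps<1/2$ and let
\[
k=\lfloor(1-\eps)\rho\rfloor=o(\log N),\qquad p=\frac{\eps^2d}{kN}.
\]
Let $\mathcal F$ be the family of all $N\binom dk$ stars with $k$ edges, with the leaves as roots. These are
$(k,1,k)$-pieces. Since $dp/k=\eps^2e^{-L}(\log N/k)^2$, for large $N$ we have
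\[
\eps^2e^{-L}\leq dp/k=O(L^2e^{-L})\leq1.
\]
As $kL\leq(1-\eps)\log(N/d)$, it follows that
\begin{equation}\label{mueq}
\mu=N\binom dkp^k\geq N\Bigl(\frac{dp}k\Bigr)^k\geq Ne^{-(1+o(1))kL}\geq d\,(N/d)^{\eps/2}\geq dN^{\eps/5}.
\end{equation}

To verify \eqref{deltaeq}, fix a star $\phi$ and a color $a$. The stars $\psi$ that share no root with $\phi$
contribute at most $N\binom{d-1}{k-1}p^k=k\mu/d$. Any other $\psi$ has its center $x$ among the at most
$kd$ neighbors of $R(\phi)$, and has $x^a$ as a root. Give a vertex $y$ weight $\omega(y)=1$ if
$y\in R(\phi)$, and $\omega(y)=p$ otherwise. The stars with center $x$ contribute at most
\[
\omega(x^a)\prod_{c\neq a}\bigl(1+\omega(x^c)\bigr)\leq\omega(x^a)\,2^k(1+p)^d\leq\omega(x^a)(2e)^k.
\]
At most $k$ centers have $\omega(x^a)=1$, so the total over all the centers in question is at most
$(k+kdp)(2e)^k=N^{o(1)}$. By \eqref{mueq} we may therefore take $\Delta=2k\mu/d$.
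Lemma~\ref{gluelem} now gives $\kappa(\Gamma)\geq(1-\eps)k/(1+2\eps)$, and $\eps$ was arbitrary.
\end{proof}

\section{Walks and caterpillars}\label{treesec}
For bounded $\rho$, stars lose the fractional part of $\rho$, and we need larger trees.
To estimate their overlaps we first show that in a graph of small rainbow density a typical short walk is almost
determined by its ends.

In this section $\Gamma$ is a $d$-factorized graph with $N$ vertices.
Let $w_i(x,y)$ be the number of walks of length $i$ from $x$ to $y$. Then
$h_i=\sum_{x,y}w_i(x,y)^2$ is the number of closed walks of length $2i$, and $h_0=N$.
The next lemma is a variant of the key inequality of \cite{J}.
\begin{lemma}\label{closedlem}
For $i\geq1$, at most $\binom{2i}2d\,h_{i-1}$ closed walks of length $2i$ use some color twice.
\end{lemma}
\begin{proof}
For $1\leq q\leq i$ let $Q_q$ count the closed walks $x_0x_1\dotsc x_{2i}$ whose first and $(q+1)$-st edges
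have the same color. By rotation, the count for any other pair of positions is also one of these numbers.
Choose $q$ with $Q_q$ largest. Let $w^a(x,y)$ be the number of walks of length $i$ from $x$ to $y$ whose
$q$-th edge has color $a$. Cutting the closed walk at $x=x_1$ and $y=x_{i+1}$ gives
\[
Q_q=\sum_{x,y,a}w^a(x,y)\,w_{i-1}(y,x^a)\leq\Bigl(\sum_{x,y,a}w^a(x,y)^2\Bigr)^{1/2}(d\,h_{i-1})^{1/2}.
\]
The sum in parentheses counts closed walks whose edges in positions $q$ and $2i+1-q$ have the same color,
so it is at most $Q_q$. Hence $Q_q\leq d\,h_{i-1}$, and we sum over the pairs of positions.
\end{proof}

Call a walk of length $i$ from $x$ to $y$ \emph{$D$-heavy} if $w_i(x,y)>D$.
\begin{lemma}\label{walklem}
For all integers $j,t\geq2$ and every $0<\delta<1$ there is a $D$ with the following property.
If $d$ is sufficiently large and
\begin{equation}\label{sparseeq}
\kappa(\Gamma)<\frac{t(j-1)}{t(j-2)+2},
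\end{equation}
then for each $1\leq i\leq j$ at most $\delta Nd^i$ walks of length $i$ are $D$-heavy.
\end{lemma}
\begin{proof}
Say that two walks of the same length from $x$ to $y$ \emph{clash} if the closed walk they form uses some color twice.
Every walk clashes with itself. If $t$ such walks of length $i$ have no clashing pair, then they carry $ti$ distinct colors.

First let $i\leq j-1$. Any $t$ walks of length $i$ from $x$ to $y$ occupy at most $t(i-1)+2$ vertices.
The ratio $ti/(t(i-1)+2)$ is non-increasing in $i$, so by \eqref{sparseeq} two of these walks clash.
Choosing the $t$ walks independently at random, we see that at least $w_i(x,y)^2/\binom t2$ ordered pairs of walks from $x$ to $y$ clash.
By Lemma~\ref{closedlem}, $h_i\leq\binom t2\binom{2i}2d\,h_{i-1}$. Thus $h_i=O(Nd^i)$ for $i\leq j-1$, with a
constant depending only on $j$ and $t$. At most $h_i/D$ walks of length $i$ are $D$-heavy, which settles these values of $i$.

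Now let $i=j$. By Lemma~\ref{closedlem} there are $O(d\,h_{j-1})=O(Nd^j)$ clashing pairs of walks of length $j$.
So for some $K=K(j,t,\delta)$, at most $\delta Nd^j/2$ walks clash with more than $K$ walks. Put
\[
\sigma=\frac{\delta}{8tj^2},\qquad s=\lceil\sigma d\rceil\leq2\sigma d,
\]
and take $D\geq 4tK/(\delta\sigma)$. Suppose that more than $\delta Nd^j$ walks are $D$-heavy. Then some vertex $u$ is the start of at least
$\delta d^j/2$ heavy walks that each clash with at most $K$ walks. Let $S$ consist of the $s$ neighbors of $u$ that
occur most often as the second vertex of these walks, and let $\mathcal W$ consist of those of these walks whose second vertex is in $S$.
Then $\abs{\mathcal W}\geq\delta sd^{j-1}/2$.

Let $C$ be any set of at most $tjs$ colors. The number of walks in $\mathcal W$ that use a color from $C$
after their first edge is at most
\[
s(j-1)\abs{C}d^{j-2}\leq tj^2s^2d^{j-2}\leq\delta sd^{j-1}/4.
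\]
At least $\delta\sigma d^j/4$ walks of $\mathcal W$ remain. Being heavy, they end in at most $d^j/D$ different vertices,
so at least $tK$ of them have the same end. Among these we can greedily pick $t$ with no clashing pair.
After deleting their first edges we are left with $t(j-1)$ distinct colors, none of them in $C$, on the vertices of $S$ and at most
$t(j-2)+1$ others.

Repeat this $s$ times, with $C$ the set of colors collected so far. The result is $st(j-1)$ colors on at most
$s+s(t(j-2)+1)$ vertices, contrary to \eqref{sparseeq}.
\end{proof}

We can now apply Lemma~\ref{gluelem} to a path with evenly spaced pendant edges.
\begin{lemma}\label{treelem}
Fix $\beta>2$ and $\theta>\beta-2$. If $d\to\infty$ and $N\leq d^\beta$, then
$\kappa(\Gamma)\geq1+1/\theta-o(1)$.
\end{lemma}
\begin{proof}
We may assume that $\kappa(\Gamma)<1+1/\theta$. Let $j=\lceil\theta\rceil+1$, so that $j-2<\theta\leq j-1$.
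Then \eqref{sparseeq} holds for some $t$ depending only on $\theta$.

Fix a large integer $r$ and let $\ell=\lfloor(r-1)\theta\rfloor$. The tree $T$ consists of a path $z_0z_1\dotsc z_\ell$,
its \emph{spine}, and $r$ roots $u_0,\dotsc,u_{r-1}$, where $u_i$ is a leaf attached to $z_{\lfloor i\theta\rfloor}$.
It has $v=\ell+1$ spine vertices and $f=\ell+r$ edges, and $f/v\to1+1/\theta$ as $r\to\infty$.
Implied constants below depend only on $\beta$, $\theta$ and $r$.
Let $D$ be given by Lemma~\ref{walklem} with $\delta=1/(4(f+1)^2)$.

A homomorphism $T\to\Gamma$ is specified by the image of any one vertex and the colors of the $f$ edges, so
there are $Nd^f$ of them. Call a homomorphism \emph{good} if its edges have distinct colors, its roots have distinct images, and
no path in $T$ of length between $1$ and $j$ is mapped to a $D$-heavy walk. A random homomorphism violates one of the first two
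conditions with probability $O(1/d)$. It maps each path to a uniformly random walk, so it violates
the third with probability at most $1/4$. Hence the family $\mathcal F$ of good homomorphisms has at least $Nd^f/2$ members,
and we regard them as $(r,v,f)$-pieces.

We claim that if the images of a set $S$ of $q\geq1$ roots are prescribed, then the number of good homomorphisms
with these images is
\begin{equation}\label{counteq}
O\bigl(d^{\,f-(q-1)(\theta+1)}\bigr).
\end{equation}
We reveal the homomorphism step by step. An edge with one known end can be revealed in $d$ ways.
A path of length $g$ with both ends known can be revealed in $O(d^{\,g-\min(g,j)})$ ways: all but the last $\min(g,j)$ steps are
chosen freely, and then there are at most $D$ completions. We say that such a path \emph{saves} $\min(g,j)$.
It suffices to save $(q-1)(\theta+1)$ in total, using edge-disjoint paths.

List the roots in $S$ in order. The \emph{gap} between two consecutive ones is the distance between their
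neighbors on the spine. Split $S$ into \emph{runs} by cutting at every gap of length at least $j$.
For a run of $q'$ roots we reveal its pendant edges and the part of the spine between them, as follows.
\begin{itemize}
\item Suppose that all gaps in the run equal $j-1$; this includes the case $q'=1$. Reveal the first pendant edge. Then reveal
in turn the path of length $j$ from the neighbor of each root to the next root. This saves $(q'-1)j\geq(q'-1)(\theta+1)$.
\item Otherwise some gap in the run is at most $j-2$. The two roots at this gap are joined by a path of length at most $j$, which we reveal first.
Moving outward, each further root of the run is joined to the revealed part by a path of length at most $j$.
So the saving equals the number of edges revealed. There are $q'$ pendant edges and more than $(q'-1)\theta-1$ spine edges,
so again we save at least $(q'-1)(\theta+1)$.
\end{itemize}
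Next reveal the parts of the spine between consecutive runs. Each of them saves $j\geq\theta+1$.
Finally reveal the remaining edges one at a time. The total saving is at least $(q-1)(\theta+1)$, which proves \eqref{counteq}.

Let $\eta=\frac12\min(1,\theta+2-\beta)$ and $p=d^{1-\eta}/N$. Then
\begin{equation}\label{peq}
pN=d^{1-\eta}\geq1,\qquad d^{\theta+1}p\geq d^\eta,\qquad \mu\geq Nd^fp^r/2.
\end{equation}
Fix $\phi\in\mathcal F$ and a color $a$. Classify the pieces $\psi$ in \eqref{deltaeq} by the edge of $T$ that receives color $a$,
by the set $S$ of roots that are mapped into $R(\phi)$, and by the images of these roots. There are $O(1)$ classes.
Write $q=\abs{S}$. A class with $q=0$ contributes at most $Nd^{f-1}p^r$, and a class with $q=1$ contributes at most
$d^{f-1}p^{r-1}\leq Nd^{f-1}p^r$. By \eqref{counteq} and \eqref{peq}, a class with $q\geq2$ contributes at most a constant times
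\[
d^{\,f-(q-1)(\theta+1)}p^{r-q}=Nd^{f-1}p^r\cdot\frac{d}{pN}\,\bigl(d^{\theta+1}p\bigr)^{-(q-1)}\leq Nd^{f-1}p^r.
\]
Thus \eqref{deltaeq} holds with $\Delta=O(\mu/d)$, and $pN\Delta/\mu=O(d^{-\eta})$.
Lemma~\ref{gluelem} gives $\kappa(\Gamma)\geq(1-\eps)f/v-o(1)$ for each fixed $\eps>0$.
Taking $\eps$ small and $r$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rainbowthm}]
Replacing $\Gamma$ by a disjoint union of copies of itself does not change $\kappa(\Gamma)$. So we may assume that
$\Gamma$ has between $N$ and $2N$ vertices, and then that it has exactly $N$. Passing to a subsequence, we may also assume that
$\log N/\log d$ tends to a limit $\gamma\in[2,\infty]$.

If $\gamma=2$, then $\rho(N,d)\to\infty$ and Lemma~\ref{starlem} applies. If $2<\gamma<\infty$, then
$\rho(N,d)\to1+1/(\gamma-2)$, and Lemma~\ref{treelem} applies with any $\theta>\gamma-2$ and any $\beta$ strictly between $\gamma$ and $\theta+2$.
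If $\gamma=\infty$, then $\rho(N,d)\to1$, and a vertex together with its neighbors shows that $\kappa(\Gamma)\geq d/(d+1)$.
\end{proof}

\section{Small bases}\label{basesec}
A dense rainbow subgraph covers a part of $A$ at the optimal rate. We record this first, and then cover all of $A$ greedily.
\begin{lemma}\label{partlem}
Suppose that $d\to\infty$ and $d=o(\sqrt n\log n)$.
\begin{enumerate}
\item For every $d$-element subset $A$ of a group $G$ of order $n$ there is a non-empty $B\subset G$ with
$\abs{A\cap BB}\geq(1-o(1))\rho(n,d)\abs{B}$.
\item For every $d$-element set $A\subset\{1,\dotsc,n\}$ there is a non-empty $B\subset\{0,\dotsc,n\}$ with
$\abs{A\cap(B+B)}\geq(1-o(1))\rho(n,d)\abs{B}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take two copies of $G$, and join $x$ in the first to $y$ in the second by an edge of color $xy$ whenever $xy\in A$.
This is a $d$-factorized graph with $2n$ vertices. By Theorem~\ref{rainbowthm} there are $X,Y\subset G$, not both empty, with
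$\abs{A\cap XY}\geq(1-o(1))\rho(n,d)(\abs{X}+\abs{Y})$. The first part follows with $B=X\cup Y$.

For the second part write $L=L(n,d)$ and $\rho=\rho(n,d)$. If $d\leq\log^2n$, then $\rho=1+o(1)$ and $B=A\cup\{0\}$ works.
So assume that $d>\log^2n$, and let $n'=ne^{-L}=(d/\log n)^2$. If at least half the elements of $A$ are at most $n'$, take for $B$ a basis
of the integers in $[1,n']$ of size $O(\sqrt{n'})=O(d/\log n)$. This suffices because $\rho=o(\log n)$.

In the remaining case fix $0<\delta<1$. The interval $[n',n]$ is covered by $O(L/\delta)$ intervals of the form $[z,(1+\delta)z]$.
One of them contains a set $A_0\subset A$ of size $d_0=\Omega(\delta d/L)$. Here $d_0\to\infty$ and $L(n,d_0)=(1+o(1))L$, so
$\rho(n,d_0)\geq(1-o(1))\rho$. Let $N=\min A_0$. Then $A_0\subset[N,(1+\delta)N]$, and its elements are distinct modulo $N$.
The graph built as above from $\Z/N\Z$ and $A_0$ has at most $2n$ vertices. Hence there are $X,Y\subset\Z/N\Z$, not both empty, such that at least
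$(1-o(1))\rho\,(\abs{X}+\abs{Y})$ elements $a\in A_0$ satisfy $a\equiv x_a+y_a\pmod N$ for some $x_a\in X$ and $y_a\in Y$.

Choose $s\in\Z/N\Z$ uniformly at random. For $x\in X$ let $\tilde x$ be the representative of $x+s$ in $[0,N)$, and for $y\in Y$ let $\tilde y$ be
the representative of $y-s$ in $(0,N]$. With probability at least $1-\delta$ we have $\tilde x_a\geq a-N$.
When this happens $a-\tilde x_a\in(0,N]$, and so $a=\tilde x_a+\tilde y_a$ in the integers.
Therefore, for some $s$, the set $B$ of all the representatives satisfies $\abs{A\cap(B+B)}\geq(1-\delta-o(1))\rho\abs{B}$.
As $\delta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Write $L=L(n,m)$ and $\rho=\rho(n,m)$, and fix $0<\eps<1$. Note that $m/\rho\to\infty$, since $\rho\leq2$ if $m\leq n^{1/3}$,
and $\rho\leq\log n$ in any case.

The proof of the upper bound is the same for groups and for integers. By Lemma~\ref{partlem} there is a $K=K(\eps)$ such that its conclusions hold
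with $1-\eps$ in place of $1-o(1)$ whenever $K\leq d\leq\sqrt n\log n/K$. Let $A$ have $m$ elements.
As long as the number $d$ of uncovered elements of $A$ is at least $K$, apply the lemma to them and add the resulting set to the basis.
If this step covers $c$ new elements, then it adds at most
\[
\frac{c}{(1-\eps)\rho(n,d)}\leq\frac1{1-\eps}\sum_{i=d-c+1}^{d}\frac{L(n,i)}{\log(n/m)}
\]
elements to the basis. When fewer than $K$ elements remain uncovered, add them and the identity.
The ranges of summation for different steps are disjoint, and
\[
\sum_{i=1}^mL(n,i)=mL+2\log\frac{m^m}{m!}\leq m(L+2).
\]
So the basis has at most
\[
K+\frac{m(L+2)}{(1-\eps)\log(n/m)}=\frac{1+o(1)}{1-\eps}\cdot\frac m\rho
\]
elements.

The lower bound is the counting argument of Erd\H{o}s and Newman. Let $b=\lfloor(1-\eps)m/\rho\rfloor$ and let $A$ be a
random $m$-element subset of $G$. A given set of size $b$ is a basis for $A$ with probability at most $(b^2/n)^m$.
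Hence $A$ has a basis of size at most $b$ with probability at most
\[
\binom nb\Bigl(\frac{b^2}n\Bigr)^m\leq\exp\Bigl(b\log\frac{en}b-m\log\frac n{b^2}\Bigr).
\]
Since $\log\rho=O(\log\log n)$, we have $\log(en/b)=(1+o(1))\log(n/m)$. So the first term in the exponent is $(1-\eps+o(1))mL$.
Since $\log(n/m)\geq\frac13\log n$, we also have
\[
\log\frac n{b^2}\geq L-2\log\frac{\log n}\rho\geq L-2\log(3L)=(1-o(1))L.
\]
The probability is thus at most $\exp(-(\eps-o(1))mL)$, which tends to zero. Finally, an integer basis for a subset of $\{1,\dotsc,n\}$
reduces modulo $n$ to a basis in $\Z/n\Z$, so the same bound holds for the integers.
\end{proof}

\noindent\textbf{Remark.} The lower bound for the integers holds even if the basis may contain negative numbers.
For an individual set, allowing them can reduce the size of the smallest basis by a logarithmic factor \cite{BHK}.
Theorem~\ref{mainthm} shows that in its range they make no asymptotic difference to the worst case.

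\begin{proof}[Proof of Corollary~\ref{maincor}]
The first two parts are the cases $m=\sqrt n$ and $m=n^\alpha$ of Theorem~\ref{mainthm}.
The theorem also gives the third part for $K\leq m\leq\sqrt n\log n/K$, where $K$ is a large constant.
For $m<K$ both sides are of constant order. For $m>\sqrt n\log n/K$ the right-hand side is $\Theta(\sqrt n)$, and the lower bound follows
from monotonicity in $m$. The upper bound in this range is clear for the integers. For groups it is the theorem of Kozma and Lev \cite{KL} and of
Finkelstein, Kleitman and Leighton \cite{FKL} that every group $G$ of order $n$ has a subset $B$ with $BB=G$ and $\abs{B}=O(\sqrt n)$.
\end{proof}

\section{Concluding remarks}
The proof of Theorem~\ref{mainthm} does not use associativity. It applies to any binary operation whose table is a
Latin square, provided that each of the last few uncovered elements is written as a product of two arbitrary elements.
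The classification of finite simple groups enters only through \cite{KL,FKL}, in the last part of Corollary~\ref{maincor}.

For $m=\Omega(\sqrt n\log n)$ we have determined the order of $b(G,m)$ but not the leading constant.
At $m=n$ this range includes the classical problem of Rohrbach on the smallest basis for an interval.
The first case beyond our result is $m=c\sqrt n\log n$ with $c$ fixed, and it would be interesting to know whether the constant there
depends on the group.

Alon, Bukh and Sudakov also asked whether every finite group $G$ has a set of size $O_k(\abs{G}^{1-1/k})$ that contains a translate of
every $k$-element subset. Our argument avoids such universal sets, and does not answer that question.

\end{document}
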